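\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}
\usepackage[font=footnotesize]{caption}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exP}{\mathrm{ex}_{\mathcal{P}}}

\title{Planar Tur\'an Numbers of Cycles:\\ A Simpler Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\exP(n,C_\ell)$ denote the maximum size of a planar graph of order $n$
that contains no $\ell$-cycle. Cranston, Lidick\'y, Liu, and Shantanam proved
that an upper bound on $\exP(n,C_\ell)$ conjectured by Ghosh, Gy\H{o}ri,
Martin, Paulos, and Xiao fails whenever $\ell\ge 11$, and that every valid
bound of the form $3n-3n/s(\ell)$ has $s(\ell)=\Omega(\ell^{\log_2 3})$. We
give a short, self-contained proof of both statements. The counterexample is
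just the join of an edge with a disjoint union of paths, and it also works when
$\ell=9$.
\end{abstract}

\section{Introduction}

How many edges can a graph on $n$ vertices have if it contains no copy of a
given graph $H$? The answer is the Tur\'an number $\ex(n,H)$.
Dowden~\cite{dowden} asked the same question for planar graphs, where the
answer is called the \emph{planar Tur\'an number} $\exP(n,H)$. Euler's formula
handles the case $H=C_3$, and Dowden found upper bounds for $C_4$ and $C_5$
that are attained for infinitely many $n$. Ghosh, Gy\H{o}ri, Martin, Paulos,
and Xiao~\cite{GGMPX} did the same for $C_6$, and suggested the following bound
for all longer cycles.

\begin{conj}[\cite{GGMPX}; disproved in~\cite{CLLS}]
\label{main-conj}
If $\ell\ge 7$ and $n$ is large enough, then
$\exP(n,C_\ell)\le\frac{3(\ell-1)}{\ell}n-\frac{6(\ell+1)}{\ell}$.
\end{conj}

The conjecture is true for $\ell=7$; see~\cite{GLZ,SWY7}. But Cranston,
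Lidick\'y, Liu, and Shantanam~\cite[Theorem~1]{CLLS} showed that it fails for
each $\ell\ge 11$ and all large $n$. They also showed that an upper bound of
the form $\frac{3(s(\ell)-1)}{s(\ell)}n$ requires
$s(\ell)=\Omega(\ell^{\log_2 3})$. The purpose of this note is to give a short
proof of their theorem, in the following slightly stronger form. The case
$\ell=9$ appears to be new.

\begin{thm}
\label{main-thm}
If $\ell=9$ or $\ell\ge 11$, then for every $n\ge 3$ we have
\[
\exP(n,C_\ell)>\frac{3(\ell-1)}{\ell}n-\frac{6(\ell+1)}{\ell}.
\]
Moreover, suppose that $s:\mathbb{Z}^+\to\mathbb{Z}^+$ satisfies
$\exP(n,C_\ell)\le\frac{3(s(\ell)-1)}{s(\ell)}n$ whenever $\ell\ge 7$ and $n$
is large enough in terms of $\ell$. Then $s(\ell)>(\ell/6)^{\log_2 3}$ for
every $\ell\ge 7$.
\end{thm}

The proof in~\cite{CLLS} first builds a densest possible planar graph of girth
$\ell+1$ that has maximum degree 3. It then replaces each vertex by a
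non-Hamiltonian triangulation, and deletes vertices to reach each large order
$n$. For the second statement it uses the triangulations of Moon and
Moser~\cite{MM}. Two simpler constructions have since been found. Lan and
Song~\cite{LS} placed non-Hamiltonian triangulations along a path, and obtained
the first statement for $\ell\ge 13$ and large $n$. Closest to this note is the
work of Gy\H{o}ri, Varga, and Zhu~\cite{GVZ}, who glued Moon--Moser
triangulations along one common edge. Using results of Chen and Yu~\cite{CY} on
the longest paths and cycles in these triangulations, they proved that
$\exP(n,C_\ell)\ge 3n-6-6(3/\ell)^{\log_2 3}n$ for $\ell\ge 7$ and large $n$.
This bound gives $s(\ell)=\Omega(\ell^{\log_2 3})$, but it gives the first
statement only when $\ell\ge 65$.

We keep the idea of gluing along an edge, and make two simplifications. In
Section~\ref{first-sec} we show that the first statement needs no
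non-Hamiltonian triangulations: it is enough to join an edge to a disjoint union
of paths. Such joins are familiar. In particular, Fang, Lin, and Shi~\cite{FLS}
showed that essentially the same graphs maximize the spectral radius among
large planar graphs with no $\ell$-cycle. Our observation is that they already
have too many edges for Conjecture~\ref{main-conj}. In Section~\ref{second-sec}
we prove the second statement by repeatedly inserting vertices into faces of
such a join. The operation is due to Moon and Moser~\cite{MM}, and its effect
on cycle lengths is sketched in~\cite[Section~3]{CLLS}. We apply it to the
whole graph after gluing, rather than to each piece beforehand, so we need no
bounds on paths within the pieces. Neither section relies on any outside result.

All graphs are finite and simple. A graph $G$ has $n(G)$ vertices and $e(G)$
edges.

\section{Disproving the Conjecture: a Book of Paths}
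\label{first-sec}

We begin with the graphs on which both parts of the proof are based.

\begin{defn}
Fix integers $n\ge 3$ and $q\ge 1$, and let $k:=\lceil (n-2)/q\rceil$. Take $k$
disjoint paths with $n-2$ vertices in total, each having at most $q$ vertices.
To form a \emph{book} $B(n,q)$, add two adjacent vertices $x$ and $y$, and join
both of them to every vertex of these paths.
\end{defn}

Every book is planar. Put $x$ at $(0,1)$ and $y$ at $(0,-1)$, lay the paths one
after another on the points $(1,0),\ldots,(n-2,0)$, and draw all edges straight;
see Figure~\ref{book-fig}. In this drawing each edge $uv$ of the paths lies on
two triangular faces, $xuv$ and $yuv$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.95, yscale=1.7,
  vtx/.style={circle, fill=black, inner sep=0pt, minimum size=4.5pt}]
\draw (0,1)--(0,-1);
\foreach \i in {1,...,9} {\draw (0,1)--(\i,0)--(0,-1);}
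\foreach \a/\b in {1/3,4/6,7/9}
  {\draw[blue!70!white, line width=2pt] (\a,0)--(\b,0);}
\foreach \i in {1,...,9} {\node[vtx] at (\i,0) {};}
\node[vtx, label=left:{$x$}] at (0,1) {};
\node[vtx, label=left:{$y$}] at (0,-1) {};
\end{tikzpicture}
\caption{The book $B(11,3)$, with its three paths in bold. A cycle can visit at
most two of these paths.}
\label{book-fig}
\end{figure}

\begin{lem}
\label{book-lem}
A book $B(n,q)$ has $3n-5-\lceil (n-2)/q\rceil$ edges, and each of its cycles
has length at most $2q+2$.
\end{lem}

\begin{proof}
The $k$ paths have $n-2-k$ edges, and $2(n-2)+1$ further edges meet $\{x,y\}$.
The total is $3n-5-k$. Every cycle $C$ meets $\{x,y\}$, so $C-\{x,y\}$ consists
of at most two paths. Each of these lies in one of the $k$ original paths, and
thus has at most $q$ vertices.
\end{proof}

Now we take $q$ as large as Lemma~\ref{book-lem} allows.

\begin{proof}[Proof of the first statement of Theorem~\ref{main-thm}]
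Let $q:=\lfloor(\ell-3)/2\rfloor$. Since $2q+2<\ell$, a book $B(n,q)$ has no
$\ell$-cycle. Also $q\ge\ell/3$, because $(\ell-3)/2\ge\ell/3$ for odd
$\ell\ge 9$, and $(\ell-4)/2\ge\ell/3$ for even $\ell\ge 12$. Hence
\[
\exP(n,C_\ell)\ \ge\ 3n-5-\left\lceil\frac{n-2}{q}\right\rceil
\ >\ 3n-6-\frac{3n}{\ell}
\ >\ \frac{3(\ell-1)}{\ell}n-\frac{6(\ell+1)}{\ell}.\qedhere
\]
\end{proof}

When $\ell\in\{9,12\}$ we have $q=\ell/3$, and books exceed the conjectured
bound by a bounded amount. For every other $\ell\ge 11$ the excess is linear in
$n$. (The construction in~\cite{CLLS} has linear excess for $\ell=12$ as well.)

\section{Denser Constructions by Stacking}
\label{second-sec}

To get closer to $3n$ edges, we insert vertices of degree 3 into a book. Each
round of insertions triples the number of faces that we use, but at most
doubles the length of a longest cycle.

\begin{defn}
Let $G$ be a plane graph, and let $\mathcal{F}$ be a set of triangular faces of
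$G$. To \emph{stack} $\mathcal{F}$, place one new vertex in each face of
$\mathcal{F}$ and join it to the three corners of that face.
\end{defn}

\begin{lem}
\label{stack-lem}
Let $G$ be a plane graph in which each cycle has length at most $c$, where
$c\ge 2$. If $G'$ is formed from $G$ by stacking a set of triangular faces,
then each cycle in $G'$ has length at most $2c$.
\end{lem}

\begin{proof}
Let $C$ be a cycle in $G'$, and let $v_1,\ldots,v_t$ be the vertices of $G$ on
$C$, in cyclic order. No two new vertices are adjacent, so $C$ has length at
most $2t$. Thus it suffices to show that $t\le c$, and we may assume that
$t\ge 3$. Cyclically consecutive vertices $v_j$ and $v_{j+1}$ are either
adjacent on $C$, or are both neighbors of one new vertex, and so are corners of
one triangle of $G$. In both cases they are adjacent in $G$. Hence
$v_1\cdots v_tv_1$ is a cycle in $G$, and $t\le c$.
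\end{proof}

\begin{proof}[Proof of the second statement of Theorem~\ref{main-thm}]
Fix $\ell\ge 7$, and choose the integer $i\ge 0$ with
$6\cdot 2^i<\ell\le 6\cdot 2^{i+1}$. For a positive integer $k$, start with the
book $B(2k+2,2)$. Its paths are $k$ disjoint edges, which lie on $2k$
triangular faces. Form $G$ by performing $i$ rounds of stacking. In the first
round we stack these $2k$ faces, and in each later round we stack all the faces
created in the round before. Then
\[
n:=n(G)=2k+2+2k\sum_{j=0}^{i-1}3^j=(3^i+1)k+2
\qquad\text{and}\qquad e(G)=3n-5-k,
\]
where the edge count follows from Lemma~\ref{book-lem}, since each new vertex
brings three edges. By Lemmas~\ref{book-lem} and~\ref{stack-lem}, each cycle in
the plane graph $G$ has length at most $6\cdot 2^i<\ell$. So for all large $k$
the hypothesis on $s$ gives $3n-5-k\le 3n-3n/s(\ell)$; that is,
$s(\ell)\ge 3n/(k+5)$. Letting $k\to\infty$, we get
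\[
s(\ell)\ \ge\ 3(3^i+1)\ >\ 3^{i+1}\ =\ \left(2^{i+1}\right)^{\log_2 3}
\ \ge\ (\ell/6)^{\log_2 3}.\qedhere
\]
\end{proof}

The exponent $\log_2 3$ cannot be increased. Confirming a conjecture
from~\cite{CLLS}, Shi, Walsh, and Yu~\cite{SWY} proved that
$\exP(n,C_\ell)\le 3n-6-n/(4\ell^{\log_2 3})$ for each $\ell\ge 4$ and all
large $n$.

\end{document}
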